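\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Fewer colors and safer cuts:\\ A linear bound for cut coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DeVos, Johnson and Seymour proved that the edges of a
$(2k+1)$-edge-connected graph can be partitioned into a number of sets
depending only on $k$, so that deleting any one set leaves a
$2k$-edge-connected graph. At least $2k+1$ sets are needed, while the best
upper bound known to us is quadratic in $k$. We show that the true order is
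linear: $192(2k+15)$ sets suffice, and they can be found in polynomial time.
More generally, we determine up to an absolute constant factor how many sets
are needed when the edge-connectivity may drop from $\lambda$ to
$\lambda-\ell$. The answer is $\Theta(\lambda/\ell)$, except when $\ell=1$ and
$\lambda$ is even, in which case no finite bound exists.

Our main tool is a coloring theorem for near-minimum cuts. It implies that the
edges of a $\lambda$-edge-connected graph can be colored with fewer than
$\frac{28}{3}\lambda$ colors so that no color appears three times in a cut of
size less than $\frac{7}{6}\lambda$. The same tool shows that, for fixed $j$,
$O(\lambda)$ colors are enough to keep the graph
$(\lambda-2j)$-edge-connected after the deletion of any $j$ color classes.
\end{abstract}

\section{Introduction}

Deleting one edge lowers the edge-connectivity of a graph by at most one. The
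{\bf cut coloring problem} asks for a partition of the edge set into few
classes, each of which is as harmless to delete as a single edge. It was
introduced by DeVos, Johnson and Seymour~\cite{DJS}, who applied it to circuit
covers and to antisymmetric flows. It is also a basic case of {\bf
color-avoiding connectivity}, in which all edges of one color fail
together~\cite{PV}. We study the problem in the following form.

\begin{definition}
For integers $1\leq \ell\leq\lambda$, let $f(\lambda,\ell)$ be the least $m$
such that the edge set of every $\lambda$-edge-connected graph $G$ can be
partitioned into $m$ (possibly empty) sets $X_1,\ldots,X_m$ with $G-X_i$ being
$(\lambda-\ell)$-edge-connected for every $i$. If there is no such $m$, then
$f(\lambda,\ell)=\infty$.
\end{definition}

A cut with exactly $\lambda$ edges contains at most $\ell$ edges of each class,
so $f(\lambda,\ell)\geq\lambda/\ell$. It is not obvious that
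$f(\lambda,1)$ is ever finite for $\lambda\geq 2$, and for even $\lambda$ it is
not (Observation~\ref{obs:cycle}). For odd $\lambda$, DeVos, Johnson and
Seymour showed that $f(3,1)\leq 9$ and that $f(2k+1,1)$ is finite for every
$k$~\cite{DJS}. Arguments based on packing arborescences give bounds that are
quadratic in $k$, because each edge receives two labels and each pair of labels
becomes a color. We know of no better bound in the literature. Our main result
closes the gap between linear and quadratic growth.

\begin{restatable}{theorem}{thmOdd}\label{thm:odd}
Let $G$ be a $(2k+1)$-edge-connected graph, where $k\geq 1$. Then $E(G)$ can be
partitioned into at most $192(2k+15)$ sets such that deleting any one of them
leaves a $2k$-edge-connected graph. Such a partition can be found in polynomial
time.
\end{restatable}

If the connectivity may drop by two or more, parity no longer matters and we
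obtain the full trade-off between the loss and the number of classes.

\begin{restatable}{theorem}{thmTwo}\label{thm:two}
Let $G$ be a $\lambda$-edge-connected graph and let $j\geq 1$ be an integer.
Then $E(G)$ can be partitioned into at most
$64\lceil(\lambda+14)/j\rceil$ sets such that deleting any one of them leaves a
$(\lambda-2j)$-edge-connected graph. Such a partition can be found in
polynomial time.
\end{restatable}

Together, these theorems give the order of magnitude of $f$ for all values of
the parameters.

\begin{restatable}{corollary}{corOrder}\label{cor:order}
Let $1\leq\ell\leq\lambda$. If $\ell=1$ and $\lambda$ is even, then
$f(\lambda,\ell)=\infty$. Otherwise
$f(\lambda,\ell)=\Theta(\lambda/\ell)$, with absolute implied constants.
\end{restatable}

There has been much recent progress on finding \emph{one} large set of edges
whose deletion preserves high connectivity. The strong thin tree
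theorem~\cite{thin} provides a spanning tree whose deletion lowers the
edge-connectivity by at most an absolute constant. Klein, Olver and
Yeoh~\cite{KOY2} showed that for every $\epsilon>0$ there is a $\delta>0$ such
that a $\lambda$-edge-connected graph splits into a
$\lfloor(1-\epsilon)\lambda\rfloor$-edge-connected and a
$\lfloor\delta\lambda\rfloor$-edge-connected spanning subgraph. By extracting
thin trees one after another, one gets $\Omega(\lambda)$ disjoint sets that are
each cheap to delete. This says nothing about the edges that are left over,
whereas cut coloring must place every edge in some class. Our proofs use
neither result.

Instead, we reduce the problem to one about near-minimum cuts, and we solve
that problem by a greedy coloring.

\begin{restatable}{theorem}{thmNear}\label{thm:near}
Let $H$ be a $\mu$-edge-connected graph with vertex set $V$, where $\mu\geq1$.
Let $F$ be any set of edges on $V$ and let $q$ be a positive integer. Then $F$
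can be colored with $8q-7$ colors, in polynomial time, so that the following
holds. For every $\emptyset\neq S\subsetneq V$ with $d_H(S)<\frac{7}{6}\mu$,
there is a set $K\subseteq\delta_F(S)$ with $|K|=\min\{q,d_F(S)\}$ in which
every color appears at most twice.
\end{restatable}

Here $\delta_F(S)$ is the set of edges of $F$ with exactly one end in $S$, and
$d_F(S)$ and $d_H(S)$ count such edges in $F$ and $H$. It is important that
$F$ is arbitrary: a cut that is small in $H$ may contain any number of edges of
$F$. The closest earlier result is another theorem of Klein, Olver and
Yeoh~\cite{KOY1}, which gives a spanning tree with $O(1)$ edges in every
near-minimum cut. Near-minimum cuts are usually analyzed through their polygon
representation~\cite{BG}, but we need only one classical inequality on three
cuts.

The method also handles several simultaneous failures.

\begin{restatable}{theorem}{thmMany}\label{thm:many}
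For every integer $j\geq1$ there is a constant $c_j$ such that the edges of
every $\lambda$-edge-connected graph can be colored with at most $c_j\lambda$
colors so that deleting any $j$ color classes leaves a
$(\lambda-2j)$-edge-connected graph.
\end{restatable}

For even $\lambda\geq 2j$, the loss of $2j$ cannot be reduced with any number
of colors that depends only on $\lambda$ (Observation~\ref{obs:cycle}).

\subsection{Outline and Organization}

Section~\ref{sec:tools} fixes notation and collects three tools. The first,
in Section~\ref{sec:arb}, uses arborescence packings to split the edge set into
$64$ parts, each of which can be deleted at the cost of about $\lambda/8$ units
of connectivity. The second, in Section~\ref{sec:three}, is the three-cut
inequality. The third, in Section~\ref{sec:laminar}, is a $3$-coloring lemma
for laminar families.

Section~\ref{sec:near} contains the new ingredient, the proof of
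Theorem~\ref{thm:near}. In Section~\ref{sec:partition} we apply it to each of
the $64$ parts. If $F$ is one of these parts, then the only cuts that are
endangered by deleting a subset of $F$ are near-minimum cuts of $G-F$, and
Theorem~\ref{thm:near} protects all of them with $O(\lambda)$ colors. This
proves Theorem~\ref{thm:two}, and the laminar lemma then recovers the last unit
of connectivity for Theorem~\ref{thm:odd}. Section~\ref{sec:many} proves
Theorem~\ref{thm:many}.

\section{Preliminaries and Tools}\label{sec:tools}

Graphs are finite and loopless and have at least two vertices. Parallel edges
are allowed, and in algorithmic statements they are listed individually. For a
graph or edge set $A$ on the vertex set $V$ and for $S\subseteq V$, we write
$\delta_A(S)$ for the set of edges of $A$ with exactly one end in $S$, and
$d_A(S)=|\delta_A(S)|$. We fix a root $r\in V$ and call a nonempty subset of
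$V\setminus\{r\}$ a \emph{shore}. Every cut has exactly one side that is a
shore. Thus a graph $G$ is $\lambda$-edge-connected if and only if
$d_G(S)\geq\lambda$ for every shore $S$; this is vacuous for $\lambda\leq0$.
We use the standard inequalities
\begin{align}
d(A)+d(B)&\geq d(A\cap B)+d(A\cup B),\label{eq:sub}\\
d(A)+d(B)&\geq d(A\setminus B)+d(B\setminus A)\label{eq:posi}
\end{align}
for the cut function $d$ of a graph.

\subsection{Orientations and Arborescences}\label{sec:arb}

We rely on two classical theorems. Both have polynomial-time
versions~\cite{Schrijver}.

\begin{fact}[Nash-Williams~\cite{NW}]\label{fact:nw}
Every $2k$-edge-connected graph has an orientation in which at least $k$ arcs
enter and at least $k$ arcs leave every shore.
\end{fact}

\begin{fact}[Edmonds~\cite{Edmonds}]\label{fact:edmonds}
If at least $k$ arcs of a digraph enter every shore, then the digraph has $k$
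arc-disjoint spanning out-arborescences rooted at $r$. Symmetrically, if at
least $k$ arcs leave every shore, then it has $k$ arc-disjoint spanning
in-arborescences rooted at $r$.
\end{fact}

We first record a quadratic bound, which we need only for small $\lambda$. A
quadratic bound for a related cut coloring problem appears in~\cite{NOZ}.

\begin{lemma}\label{lem:quadratic}
For $\lambda\geq2$, the edges of a $\lambda$-edge-connected graph can be
colored with $\binom{\lambda}{2}$ colors so that, for every $j$, deleting any
$j$ color classes leaves a $(\lambda-2j)$-edge-connected graph.
\end{lemma}

\begin{proof}
Replace every edge by two opposite arcs, and take arc-disjoint spanning
out-arborescences $T_1,\ldots,T_\lambda$ from Fact~\ref{fact:edmonds}. Each
edge is used by at most two of them. Color it with a $2$-element subset of
$\{1,\ldots,\lambda\}$ that contains their indices. After $j$ color classes are
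deleted, at least $\lambda-2j$ arborescences are intact. They enter every shore
along distinct edges.
\end{proof}

The next lemma pairs two packings. We claim no novelty for it. With one
arborescence in each group it is the natural route to a quadratic bound, and we
believe it to be the route taken in~\cite{DJS}. We use it with a constant
number of groups.

\begin{lemma}\label{lem:coarse}
Let $G=(V,E)$ be $2k$-edge-connected, let $g$ be a positive integer and let
$s=\lceil k/g\rceil$. In polynomial time we can partition $E$ into sets
$F_{ab}$, for $a,b\in\{1,\ldots,g\}$, with the following property. For all
$I,J\subseteq\{1,\ldots,g\}$ with $|I|=|J|=j$, the graph
$G-\bigcup_{a\in I,\,b\in J}F_{ab}$ is $2(k-js)$-edge-connected.
\end{lemma}

\begin{proof}
Orient $G$ as in Fact~\ref{fact:nw}. Take $k$ arc-disjoint out-arborescences
and, separately, $k$ arc-disjoint in-arborescences. Divide each of the two
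packings into $g$ groups of at most $s$ arborescences. For an edge $e$, let
$a(e)$ be the group of the out-arborescence containing $e$, and let $b(e)$ be
the group of the in-arborescence containing $e$. If there is no such
arborescence, the corresponding label is arbitrary. Put
$F_{ab}=\{e: a(e)=a,\ b(e)=b\}$.

Deleting $\bigcup_{a\in I,\,b\in J}F_{ab}$ leaves at least $k-js$ arborescences
of each packing intact. Hence at least $k-js$ remaining arcs enter each shore,
and at least $k-js$ remaining arcs leave it.
\end{proof}

\subsection{The Three-Cut Inequality}\label{sec:three}

In a family of sets, an element is \emph{private} to a member if it lies in
that member and in no other. The following lemma is a consequence of a well
known inequality (see, e.g.,~\cite{Lovasz}); we include the short proof.

\begin{lemma}\label{lem:three}
Let $H$ be $\mu$-edge-connected. Suppose that $A,B,C\subseteq V(H)$ have a
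common vertex and that each of them has a private vertex. Then
$d_H(A)+d_H(B)+d_H(C)\geq4\mu$.
\end{lemma}

\begin{proof}
We claim that
\begin{align*}
d_H(A)+d_H(B)+d_H(C)\;\geq\;& d_H(A\cap B\cap C)+d_H(A\setminus(B\cup C))\\
&+d_H(B\setminus(A\cup C))+d_H(C\setminus(A\cup B)).
\end{align*}
Give each vertex the vector in $\{0,1\}^3$ that records its membership in $A$,
$B$ and $C$. The four sets on the right correspond to the four vectors of odd
weight. An edge contributes to the left side the Hamming distance between the
vectors of its ends. If the vectors are equal, it contributes nothing to the
right side. If they differ, it contributes the number of them that have odd
weight, and this number is two only when the distance is two. This proves the
claim. The four sets on the right are disjoint and nonempty, so each term is at
least $\mu$.
\end{proof}

We also use that, in a $\mu$-edge-connected graph on $n$ vertices, there are
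$O(n^2)$ cuts of size less than $\frac43\mu$ and that they can be listed in
polynomial time~\cite{NNI}.

\subsection{Laminar Families}\label{sec:laminar}

The last tool is a laminar form of the $3$-coloring step behind the bound
$f(3,1)\leq9$ of~\cite{DJS}. Similar top-down colorings are used for tree
augmentation~\cite{IR}.

\begin{lemma}\label{lem:laminar}
Let $\cL$ be a laminar family of shores and let $X$ be a set of edges with
$d_X(S)\geq2$ for all $S\in\cL$. In polynomial time we can color $X$ with three
colors so that no set $\delta_X(S)$ with $S\in\cL$ is monochromatic.
\end{lemma}

\begin{proof}
Let $\alpha(e)$ be the smallest member of $\cL\cup\{V\}$ that contains both
ends of $e$. Order $X$ by nonincreasing $|\alpha(e)|$. For $S\in\cL$, let $e_S$
and $f_S$ be the first and second edges of $\delta_X(S)$ in this order.

Fix an edge $f$ and one of its ends $u$. We show that $e_S$ is the same edge
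for all $S\in\cL$ with $u\in S$ and $f_S=f$. Two such sets are nested, say
$S\subsetneq S'$. Since $f$ leaves $S'$, we have $\alpha(f)\supsetneq S'$.
Since $e_S$ leaves $S$, the set $\alpha(e_S)$ contains $S$ and therefore $u$.
As $|\alpha(e_S)|\geq|\alpha(f)|$, laminarity gives
$\alpha(e_S)\supseteq\alpha(f)\supsetneq S'$. So $e_S$ does not have both ends
in $S'$, and hence $e_S\in\delta_X(S')$. It precedes $f=f_{S'}$, which forces
$e_S=e_{S'}$.

Now color the edges in order, giving $f$ a color different from that of $e_S$
whenever $f_S=f$. Each end of $f$ excludes at most one color, so three colors
suffice.
\end{proof}

\section{Coloring Near-Minimum Cuts}\label{sec:near}

This section proves Theorem~\ref{thm:near}. Fix $H$, $\mu$, $F$ and $q$ as in
that theorem, and let
\[
\cS=\{S: S \text{ is a shore and } d_H(S)<\tfrac76\mu\}.
\]
It suffices to consider the sets in $\cS$, since a set and its complement
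define the same cut.

One cannot simply require all edges in a small cut to have distinct colors. In
a long cycle, any two edges lie together in a minimum cut. We therefore
separate only certain pairs of edges. We will choose these pairs so that they
are sparse, and yet any three edges of a cut include one of them.

\subsection{Dominating Edges}

\begin{lemma}\label{lem:union}
Let $\cA\subseteq\cS$ be a nonempty family whose members have a common vertex.
Then there are $A,B\in\cA$, not necessarily distinct, such that
$\bigcup\cA=A\cup B$.
\end{lemma}

\begin{proof}
Take a minimal subfamily of $\cA$ with the same union. Each of its members has
a private vertex. If it had three members, Lemma~\ref{lem:three} would show
that their cut sizes in $H$ add up to at least $4\mu$. But the sum is less than
$\frac72\mu$.
\end{proof}

For distinct vertices $u$ and $v$, define
\[
L(u,v)=\bigcup\{S\in\cS: u\in S,\ v\notin S\}.
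\]
This set contains neither $v$ nor $r$. It depends on $H$ but not on $F$.

\begin{lemma}\label{lem:L}
If $L(u,v)\neq\emptyset$, then $d_H(L(u,v))<\frac43\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:union}, $L(u,v)=A\cup B$ for some $A,B\in\cS$ containing $u$.
The set $A\cap B$ is a shore, so \eqref{eq:sub} gives
\[
d_H(A\cup B)\leq d_H(A)+d_H(B)-d_H(A\cap B)<\tfrac76\mu+\tfrac76\mu-\mu
=\tfrac43\mu.\qedhere
\]
\end{proof}

\begin{definition}
Let $S\in\cS$, and let $f=uv$ and $e=u'v'$ be distinct edges of $\delta_F(S)$
with $u,u'\in S$. We say that $e$ \emph{dominates} $f$ at $S$ if
$v'\notin L(u,v)$.
\end{definition}

Informally, a near-minimum cut around $u$ cannot grow far enough to contain the
outer end of $e$ without also containing the outer end of $f$.

\begin{lemma}\label{lem:triple}
Let $S\in\cS$. Among any three edges of $\delta_F(S)$, one dominates another at
$S$.
\end{lemma}

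\begin{proof}
Let the edges be $u_iv_i$ with $u_i\in S$, for $i\in\{1,2,3\}$, and put
$Z_i=V\setminus L(u_i,v_i)$. Since $S\subseteq L(u_i,v_i)$, Lemma~\ref{lem:L}
gives $d_H(Z_i)<\frac43\mu$. Each $Z_i$ contains $r$ and $v_i$. If no edge
dominates another, then $v_i\notin Z_h$ whenever $i\neq h$. In that case $r$ is
common to $Z_1,Z_2,Z_3$ and $v_i$ is private to $Z_i$. Lemma~\ref{lem:three}
now gives $d_H(Z_1)+d_H(Z_2)+d_H(Z_3)\geq4\mu$, a contradiction.
\end{proof}

\subsection{A Sparse Conflict Digraph}

Let $F'\subseteq F$. Call $S\in\cS$ \emph{light for $F'$} if
$d_{F'}(S)\leq q$. The \emph{conflict digraph} $D(F')$ has node set $F'$. It
has an arc from $f$ to $e$ if $e$ dominates $f$ at some set that is light for
$F'$.

\begin{lemma}\label{lem:sparse}
For every $F'\subseteq F$, each node of $D(F')$ has out-degree at most
$4(q-1)$.
\end{lemma}

\begin{proof}
Fix $f\in F'$ and an end $u$ of $f$, and let $v$ be the other end. Let $\cA$ be
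the family of sets that are light for $F'$ and contain $u$ but not $v$. It
suffices to show that at most $2(q-1)$ edges of $F'$ dominate $f$ at members of
$\cA$, since there are two choices for $u$.

We may assume that $\cA\neq\emptyset$. By Lemma~\ref{lem:union},
$\bigcup\cA=A\cup B$ for some $A,B\in\cA$. Suppose that $e=u'v'\in F'$
dominates $f$ at $S\in\cA$, where $u'\in S$. Then $u'\in A\cup B$. On the other
hand, $v'\notin L(u,v)$ and $A\cup B\subseteq L(u,v)$, so $v'\notin A\cup B$.
Therefore $e\in\delta_{F'}(A)\cup\delta_{F'}(B)$. Each of these two sets has at
most $q$ edges, one of which is $f$.
\end{proof}

\subsection{The Greedy Coloring}

We now repeatedly remove a node of small degree, recompute the conflict digraph
on the remaining edges, and color in the reverse order. This scheme is borrowed
from the coloring of geometric range spaces~\cite{Smorodinsky,ACCLS}, where a
Delaunay-type graph plays the role of $D(F')$. Recomputing the digraph is what
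takes care of cuts with many edges of $F$: every such cut becomes light at some
stage.

\thmNear*

\begin{proof}
Let $m=|F|$ and $F_m=F$. For $i=m,m-1,\ldots,1$, choose $f_i\in F_i$ that is
incident with at most $8(q-1)$ arcs of $D(F_i)$, and put
$F_{i-1}=F_i\setminus\{f_i\}$. Such an edge exists because, by
Lemma~\ref{lem:sparse}, $D(F_i)$ has at most $4(q-1)|F_i|$ arcs. Note that
$F_i=\{f_1,\ldots,f_i\}$.

Color $f_1,\ldots,f_m$ in this order, giving $f_i$ a color that differs from
the colors of all its in-neighbors and out-neighbors in $D(F_i)$. At most
$8(q-1)$ colors are excluded, so $8q-7$ colors suffice.

Fix $S\in\cS$, and let $K$ consist of the first $\min\{q,d_F(S)\}$ edges of
$\delta_F(S)$ in the order $f_1,\ldots,f_m$. Suppose that three edges of $K$
have the same color. By Lemma~\ref{lem:triple}, there are two among them, say
$f_a$ and $f_b$ with $a<b$, one of which dominates the other at $S$. Since
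$f_b\in K$, we have $\delta_{F_b}(S)\subseteq K$, so $S$ is light for $F_b$.
Hence $f_a$ and $f_b$ are joined by an arc of $D(F_b)$ and received different
colors, a contradiction.

The family $\cS$ can be listed in polynomial time. The sets $L(u,v)$, the
digraphs $D(F_i)$ and the coloring are then computed directly from their
definitions.
\end{proof}

Taking $F=E(H)$ and $q=\lceil\frac76\lambda\rceil-1$ gives the statement quoted
in the abstract.

\begin{corollary}\label{cor:near}
The edges of a $\lambda$-edge-connected graph, $\lambda\geq1$, can be colored
with fewer than $\frac{28}{3}\lambda$ colors so that every cut of size less
than $\frac76\lambda$ contains at most two edges of each color.
\end{corollary}

\section{Removable Partitions}\label{sec:partition}

\subsection{Losing an Even Number of Units}

\thmTwo*

\begin{proof}
For $\lambda\leq2$ there is nothing to prove, and for $\lambda=3$ the three
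color classes of Lemma~\ref{lem:quadratic} suffice. So let $\lambda\geq4$, and
put
\[
k=\lfloor\lambda/2\rfloor,\qquad s=\lceil k/8\rceil,\qquad \mu=2(k-s),\qquad
q=\lambda-\mu .
\]
Since $k\geq2$, we have $\mu\geq2$ and $7s\leq\frac78(k+7)<k+6$. The last
inequality is equivalent to $2k-2<\frac73(k-s)$, so
\begin{equation}\label{eq:threshold}
\lambda-3\;\leq\;2k-2\;<\;\tfrac76\mu .
\end{equation}
Moreover $q=2s+\lambda-2k$, and hence
\begin{equation}\label{eq:count}
8q-7\;\leq\;2(k+7)+8(\lambda-2k)-7\;=\;\lambda+7+7(\lambda-2k)\;\leq\;\lambda+14.
\end{equation}

Apply Lemma~\ref{lem:coarse} with $g=8$. This partitions $E(G)$ into $64$ parts
such that, for each part $F$, the graph $H=G-F$ is $\mu$-edge-connected. Fix a
part $F$ and color it by Theorem~\ref{thm:near}, applied to $H$, $\mu$, $F$ and
$q$.

Let $X\subseteq F$ be a union of at most $j$ color classes, and let $S$ be a
shore. We claim that $d_{G-X}(S)\geq\lambda-2j$. This is clear if
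$d_H(S)\geq\lambda-2$. Otherwise $d_H(S)<\frac76\mu$ by \eqref{eq:threshold},
and Theorem~\ref{thm:near} provides a set $K\subseteq\delta_F(S)$. We have
$d_F(S)\geq\lambda-d_H(S)$ because $G$ is $\lambda$-edge-connected, and
$q\geq\lambda-d_H(S)$ because $H$ is $\mu$-edge-connected. Thus
$|K|\geq\lambda-d_H(S)$. At most $2j$ edges of $K$ lie in $X$, so
\[
d_{G-X}(S)\;\geq\;d_H(S)+|K|-2j\;\geq\;\lambda-2j .
\]

By \eqref{eq:count}, the color classes of $F$ can be grouped into at most
$\lceil(\lambda+14)/j\rceil$ such sets $X$. Doing this for all $64$ parts gives
the partition. Every step runs in polynomial time.
\end{proof}

\subsection{Losing One Unit}

For odd connectivity, the cuts that lose two units do not cross. This lets us
repair them at the cost of a factor of three.

\thmOdd*

\begin{proof}
By Theorem~\ref{thm:two} with $\lambda=2k+1$ and $j=1$, we can partition $E(G)$
into at most $64(2k+15)$ sets $X$ such that $G-X$ is $(2k-1)$-edge-connected.
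Fix such a set $X$, put $H=G-X$, and let $\cL$ be the family of shores $S$ with
$d_H(S)=2k-1$.

We check that $\cL$ is laminar. Suppose that $A,B\in\cL$ and that $A\cap B$,
$A\setminus B$ and $B\setminus A$ are nonempty. These three sets and $A\cup B$
are shores, so \eqref{eq:sub} and \eqref{eq:posi} give
$d_H(A\cap B)=d_H(A\setminus B)=2k-1$. But then
\[
d_H(A)\equiv d_H(A\cap B)+d_H(A\setminus B)\equiv0\pmod 2,
\]
although $d_H(A)=2k-1$ is odd.

Every $S\in\cL$ has $d_X(S)\geq2$, since $G$ is $(2k+1)$-edge-connected. Split
$X$ into three classes by Lemma~\ref{lem:laminar}. If one of them is deleted
from $G$, then each $S\in\cL$ keeps its $2k-1$ edges of $H$ and at least one
edge of $X$. Every other shore has at least $2k$ edges in $H$ alone. Splitting
each $X$ in this way yields at most $192(2k+15)$ sets, in polynomial time.
\end{proof}

Averaging the complements of the classes gives a polyhedral consequence. For
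$k=1$ much better constants are known; Legault~\cite{Legault} obtained
$\frac79$ for cubic graphs. The point here is the dependence on $k$.

\begin{corollary}\label{cor:convex}
Let $G$ be $(2k+1)$-edge-connected, where $k\geq1$, and let $M=192(2k+15)$. The
vector in $\mathbb{R}^{E(G)}$ with all entries equal to $1-\frac1M$ is a convex
combination of incidence vectors of $2k$-edge-connected spanning subgraphs of
$G$, and this combination can be found in polynomial time.
\end{corollary}

\begin{proof}
Pad the partition of Theorem~\ref{thm:odd} with empty sets until it has exactly
$M$ classes, and give weight $\frac1M$ to the complement of each class.
\end{proof}

If $G$ has a cut of size $2k+1$, then no common value below $1-\frac{1}{2k+1}$
is possible. So Corollary~\ref{cor:convex} is tight up to the constant in $M$.

\subsection{Lower Bounds}

\begin{observation}\label{obs:cycle}
Let $\lambda$ be even, let $1\leq j\leq\lambda/2$, and let $m$ be a positive
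integer. There is a $\lambda$-edge-connected graph in which every edge coloring
with $m$ colors has at most $j$ color classes that together contain at least
$2j$ edges of one cut of size $\lambda$.
\end{observation}

\begin{proof}
Take a cycle of length greater than $\max\{2,m^{\lambda/2}\}$ and replace each
edge by a bundle of $\lambda/2$ parallel edges. In any coloring, two bundles
receive the same multiset of colors, and their union is a cut of size
$\lambda$. Choose $j$ edges of the first bundle. Their colors appear at least
$j$ times in each of the two bundles.
\end{proof}

With $j=1$, this also shows that ``twice'' cannot be replaced by ``once'' in
Theorem~\ref{thm:near}.

\corOrder*

\begin{proof}
The first statement is Observation~\ref{obs:cycle} with $j=1$. The graph with
two vertices and $\lambda$ parallel edges shows that
$f(\lambda,\ell)\geq\lambda/\ell$. For the upper bound, $f(1,1)=1$, and
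Theorem~\ref{thm:odd} covers $\ell=1$ with odd $\lambda\geq3$. If $\ell\geq2$,
apply Theorem~\ref{thm:two} with $j=\lfloor\ell/2\rfloor\geq\ell/3$. Since
$\ell\leq\lambda$, this gives
\[
f(\lambda,\ell)\leq64\left(\frac{3(\lambda+14)}{\ell}+1\right)
\leq\frac{64(4\lambda+42)}{\ell}=O(\lambda/\ell).\qedhere
\]
\end{proof}

\section{Several Failing Colors}\label{sec:many}

In the proof of Theorem~\ref{thm:two}, the $j$ deleted colors all came from one
part. To allow colors from different parts, we apply Theorem~\ref{thm:near} to
several pairs $(H,F)$ at once.

\begin{lemma}\label{lem:several}
Let $E$ be a set of edges on $V$, and let $\mu,p,q$ be positive integers. For
$h\in\{1,\ldots,p\}$, let $H^h$ be a $\mu$-edge-connected graph on $V$ and let
$F^h\subseteq E$. Then $E$ has a coloring with $8p(q-1)+1$ colors whose
restriction to each $F^h$ satisfies the conclusion of Theorem~\ref{thm:near}
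for $H^h$, $\mu$, $F^h$ and $q$.
\end{lemma}

\begin{proof}
Let $D^h$ denote the conflict digraph defined from $H^h$ and $F^h$. For
$E'\subseteq E$, let $D(E')$ be the digraph on $E'$ whose arcs are those of
$D^h(E'\cap F^h)$, over all $h$. By Lemma~\ref{lem:sparse}, its out-degrees are
at most $4p(q-1)$. Order and color $E$ as in the proof of
Theorem~\ref{thm:near}, using $D$. At most $8p(q-1)$ colors are excluded at
each step. Fix $h$, and consider the induced order on $F^h$. Each edge of $F^h$
differs in color from its neighbors in the digraph $D^h$ of the initial segment
of $F^h$ that ends with this edge. This is the only property of the coloring
that was used to construct the sets $K$.
\end{proof}

\thmMany*

\begin{proof}
Let $g=8j$ and $p=\binom{g}{j}^2$. We show that $c_j=8g^2p$ works. Let $G$ be
$\lambda$-edge-connected and put $k=\lfloor\lambda/2\rfloor$. The case
$\lambda=1$ is trivial. If $\lambda\geq2$ and $k<56j$, then
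Lemma~\ref{lem:quadratic} uses
$\binom\lambda2\leq56j\lambda\leq c_j\lambda$ colors.

So assume that $k\geq56j$, and put $s=\lceil k/g\rceil$, $\mu=2(k-js)$ and
$q=\lambda-\mu$. Then $7js<\frac78k+7j\leq k$. It follows that $\mu\geq1$ and
that $\lambda-3<2k<\frac76\mu$.

Take the partition $(F_{ab})$ of Lemma~\ref{lem:coarse}. For each of the $p$
pairs $I,J\subseteq\{1,\ldots,g\}$ with $|I|=|J|=j$, put
\[
F^{IJ}=\bigcup_{a\in I,\,b\in J}F_{ab},\qquad H^{IJ}=G-F^{IJ}.
\]
Each $H^{IJ}$ is $\mu$-edge-connected. Let $\varphi$ be the coloring of $E(G)$
that Lemma~\ref{lem:several} gives for these pairs. Give the edge
$e\in F_{ab}$ the color $(a,b,\varphi(e))$. The number of colors is at most
$g^2(8p(q-1)+1)\leq c_j\lambda$.

Let $X$ be a union of $j$ color classes. Then $X\subseteq F^{IJ}$ for some $I$
and $J$, and $\varphi$ takes at most $j$ values on $X$. Write $H=H^{IJ}$, and
let $S$ be a shore. If $d_H(S)\geq\lambda-2$, then
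$d_{G-X}(S)\geq\lambda-2j$. Otherwise $d_H(S)<\frac76\mu$. As in the proof of
Theorem~\ref{thm:two}, we then get a set $K\subseteq\delta_{F^{IJ}}(S)$ with
$|K|\geq\lambda-d_H(S)$ and $|K\cap X|\leq2j$. Again
$d_{G-X}(S)\geq\lambda-2j$.
\end{proof}

\section{Concluding Remarks}

We have determined $f(\lambda,\ell)$ only up to a constant factor, and we made
no attempt to optimize that factor. In particular, our bound does not improve
on $f(3,1)\leq9$. For a $\lambda$-regular graph, a partition with $\ell=1$ is a
proper edge coloring. It is therefore natural to ask for an analogue of
Vizing's theorem: is $f(\lambda,1)\leq\lambda+1$ for all odd $\lambda$? Even
$f(\lambda,1)=(1+o(1))\lambda$ would be interesting.

Two further questions come out of the proofs. The constant $c_j$ in
Theorem~\ref{thm:many} grows exponentially with $j$, and we do not know whether
it can be made independent of $j$. We also do not know how far the threshold
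$\frac76$ in Theorem~\ref{thm:near} can be raised. It cannot exceed $2$,
because any three edges of the graphs in Observation~\ref{obs:cycle} lie in a
common cut of size at most $2\lambda$.

\begin{thebibliography}{99}

\bibitem{ACCLS}
G.~Aloupis, J.~Cardinal, S.~Collette, S.~Langerman and S.~Smorodinsky.
Coloring geometric range spaces.
\emph{Discrete \& Computational Geometry}, 41:348--362, 2009.

\bibitem{BG}
A.~A. Bencz\'ur and M.~X. Goemans.
Deformable polygon representation and near-mincuts.
\emph{Mathematics of Operations Research}, 33:701--717, 2008.

\bibitem{DJS}
M.~DeVos, T.~Johnson and P.~Seymour.
Cut coloring and circuit covering. Manuscript,
\texttt{web.math.princeton.edu/\textasciitilde pds/papers/cutcolouring/paper.pdf}.

\bibitem{Edmonds}
J.~Edmonds. Edge-disjoint branchings.
In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem{IR}
J.~Iglesias and R.~Ravi.
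Coloring down: $3/2$-approximation for special cases of the weighted tree
augmentation problem. Preprint, 2017.

\bibitem{KOY1}
N.~Klein, N.~Olver and Z.~S. Yeoh.
Thin trees for near minimum cuts. arXiv:2605.12669, 2026.

\bibitem{KOY2}
N.~Klein, N.~Olver and Z.~S. Yeoh.
Removing spanning trees better than Nash-Williams. arXiv:2612.02321, 2026.

\bibitem{Legault}
P.~Legault.
Towards new bounds for the 2-edge connected spanning subgraph problem.
Master's thesis, University of Ottawa, 2017.

\bibitem{Lovasz}
L.~Lov\'asz. \emph{Combinatorial Problems and Exercises}.
North-Holland, second edition, 1993.

\bibitem{NNI}
H.~Nagamochi, K.~Nishimura and T.~Ibaraki.
Computing all small cuts in an undirected network.
\emph{SIAM Journal on Discrete Mathematics}, 10:469--481, 1997.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
On orientations, connectivity and odd-vertex-pairings in finite graphs.
\emph{Canadian Journal of Mathematics}, 12:555--567, 1960.

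\bibitem{NOZ}
J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez and X.~Zhu.
Colouring edges with many colours in cycles. arXiv:1108.1616, 2011.

\bibitem{thin}
OpenAI. The strong thin tree conjecture.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PV}
J.~Pint\'er and K.~Varga.
Color-avoiding connected colorings and orientations. arXiv:2509.05143, 2025.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Smorodinsky}
S.~Smorodinsky. On the chromatic number of geometric hypergraphs.
\emph{SIAM Journal on Discrete Mathematics}, 21:676--687, 2007.

\end{thebibliography}

\end{document}
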